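\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\def\wr{\mathrm{wr}}
\def\lk{\mathrm{lk}}
\def\rot{\mathrm{rot}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\x{\mathbf{x}}

\begin{document}
\title[The sharp slice-Bennequin inequality for the FDTC]{The sharp slice-Bennequin inequality for the fractional Dehn twist coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a braid on $n\geq3$ strands closes to a knot of smooth slice genus $g$, then its fractional Dehn twist coefficient (FDTC) has absolute value at most $2g+n-2$. This bound is attained for all $n$ and $g$. It sharpens an inequality of Feller and answers a question of Hubbard, Kawamuro, Kose, Martin, Plamenevskaya, Raoux, Truong, and Turner. A signed version holds for all links. The main step is a computation of the homogenized Upsilon invariant on an interval that depends on the denominator of the FDTC. We also show that the slice-Bennequin inequality characterizes the FDTC, which answers a question of Feller.
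\end{abstract}
\maketitle

\section{Introduction}

Let $B_n$ be the braid group with Artin generators $a_1,\dots,a_{n-1}$, full twist $\Delta^2$, and writhe homomorphism $\wr$. We write $B_{n-1}\subset B_n$ for the subgroup generated by $a_2,\dots,a_{n-1}$. The \emph{fractional Dehn twist coefficient (FDTC)} $\omega\colon B_n\to\mathbb{Q}$ measures how far a braid, seen as a mapping class of the punctured disc, turns around the boundary~\cite{Mal,HKM}. It is a \emph{homogeneous quasimorphism}: $\omega(\alpha\beta)-\omega(\alpha)-\omega(\beta)$ is bounded, and $\omega(\beta^m)=m\omega(\beta)$. For $n\geq3$ it vanishes on $B_{n-1}$ and has $\omega(\Delta^2)=1$. This article determines how large $\omega(\beta)$ can be, given the slice genus of the closure $\widehat\beta$.

\subsection*{The sharp inequality}
For a link $L\subset S^3$, let $\chi_4(L)$ be the maximal Euler characteristic of a smooth oriented surface in $B^4$ that bounds $L$ and has no closed components. For a knot, $\chi_4=1-2g_4$, where $g_4$ is the slice genus. For $\beta\in B_n$ we set
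\[e_\pm(\beta)=\tfrac12\big(n-\chi_4(\widehat\beta)\pm\wr(\beta)\big).\]
These are integers, and the slice-Bennequin inequality~\cite{Rud,KM} says that they are non-negative.

Hubbard et al.~\cite[Question~1.6]{HKK} asked whether $|\omega(\beta)|\leq 2g_4(\widehat\beta)+n-2$ whenever $\widehat\beta$ is a knot. Feller~\cite[Theorem~3]{Fel} proved $|\omega(\beta)|\leq n-\chi_4(\widehat\beta)$, which for knots gives the bound $2g_4(\widehat\beta)+n-1$. To our knowledge this is the best general bound so far. We answer the question affirmatively, in a stronger form.

\begin{thm}\label{thm:main}
Let $n\geq3$ and $\beta\in B_n$. If $\omega(\beta)>0$, then $\omega(\beta)\leq e_+(\beta)-1$. If $\omega(\beta)<0$, then $-\omega(\beta)\leq e_-(\beta)-1$. In particular, $|\omega(\beta)|\leq n-1-\chi_4(\widehat\beta)$ whenever $\omega(\beta)\neq0$, and
\[|\omega(\beta)|\leq 2g_4(\widehat\beta)+n-2\quad\text{whenever $\widehat\beta$ is a knot.}\]
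\end{thm}

The braid $a_1\in B_2$, with $\omega(a_1)=1/2$, shows that $n\geq3$ is needed. The bound cannot be lowered for any $n$ or any genus.

\begin{prop}\label{prop:sharp}
For all $n\geq3$ and $g\geq0$ there is a $\beta\in B_n$ with $\omega(\beta)=2g+n-2$ whose closure is a knot of slice genus $g$.
\end{prop}

Examples with $g=0$ are due to Hubbard et al.~\cite[Section~4]{HKK}.

\subsection*{Upsilon and the denominator of the FDTC}
Let $\widetilde\Upsilon_\beta(t)$ be the homogenization of the Upsilon invariant of Ozsv\'ath, Stipsicz, and Szab\'o~\cite{OSS}. Feller and Hubbard~\cite[Theorem~1.3]{FH} expressed it through $\wr$ and $\omega$ for $\frac2n\leq t\leq\frac2{n-1}$. We show that, for $n\geq 4$, their formula holds on a longer interval unless $\omega(\beta)$ is an integer.

\begin{thm}\label{thm:ups}
Let $n\geq3$ and $\beta\in B_n$, and let $k$ be the denominator of $\omega(\beta)$ in lowest terms. Then
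\[\widetilde\Upsilon_\beta(t)=-t\,\frac{\wr(\beta)}2+(nt-2)\,\omega(\beta)\quad\text{for }\ \frac2n\leq t\leq\frac{2}{\max\{n-k,\,n/2,\,2\}}.\]
\end{thm}

As a consequence, the slope $2$ in Theorem~\ref{thm:main} is needed only for integer values of the FDTC.

\begin{corollary}\label{cor:den}
If $n\geq4$, then $\min\{k,n/2\}\cdot\omega(\beta)\leq e_+(\beta)$. In particular, if $\widehat\beta$ is a knot and $\omega(\beta)\notin\Z$, then $|\omega(\beta)|\leq g_4(\widehat\beta)+\frac{n-1}2$.
\end{corollary}

We do not know whether $\min\{k,n/2\}$ can be replaced by $k$.

\subsection*{A characterization of the FDTC}
Feller showed that $\omega$ is the only homogeneous quasimorphism of defect at most $1$ with the values on $\Delta^2$ and $B_{n-1}$ given above. He asked whether the condition on the defect can be traded for a slice-Bennequin inequality~\cite[Theorem~1 and Question~4]{Fel}. It can.

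\begin{thm}\label{thm:char}
Let $n\geq3$, and let $f\colon B_n\to\R$ be a homogeneous quasimorphism with $f(\Delta^2)=1$ and $f(B_{n-1})=\{0\}$. If there is a constant $C$ with $|f(\beta)|\leq2g_4(\widehat\beta)+C$ whenever $\widehat\beta$ is a knot, then $f=\omega$.
\end{thm}

\subsection*{Ingredients for the proofs and structure of the paper}
Section~\ref{sec:context} contains context and the results we quote. In Section~\ref{sec:floer} we express Upsilon through linking numbers of trajectories in the plane.

Section~\ref{sec:ups} proves Theorem~\ref{thm:ups}. The difficult case is that of a pseudo-Anosov braid. Here we compare the braid with a second one, traced out by the zeros of the invariant quadratic differential. The two braids give two gradings on a single Floer complex, and the invariant foliation relates these gradings.

Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. We multiply a pseudo-Anosov braid by Dehn twists that leave the genus bound unchanged but advance the braid by one more prong. One reducible case needs Zemke's inequality for negative definite $4$-manifolds. Section~\ref{sec:rest} contains the short proofs of Proposition~\ref{prop:sharp} and Theorem~\ref{thm:char}.

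\section{Context and background for Theorem~\ref{thm:main}}\label{sec:context}

\subsection*{Earlier bounds}
The FDTC is bounded in terms of the Seifert genus by Ito~\cite{Ito}, and in terms of ranks of homology theories by Hedden--Mark~\cite{HM} and Binns--Hubbard~\cite{BH}. The inequality $|\omega|\leq2g_4+n-2$ was known for quasipositive braids, and for $3$-braids whose closure has finite order in the concordance group~\cite[Theorems~1.5 and~1.7]{HKK}. Feller's proof in fact shows $\omega\leq e_+$. Our task is to exclude the range $e_+-1<\omega\leq e_+$ for positive $\omega$.

\subsection*{The homogenization of Upsilon}
For real $c\geq2$ we set
\[\Omega_c(\beta)=\tfrac c2\,\widetilde\Upsilon_\beta(2/c)+\tfrac12\wr(\beta).\]
Theorem~\ref{thm:ups} then says that $\Omega_c(\beta)=(n-c)\omega(\beta)$ for $\max\{n-k,n/2,2\}\leq c\leq n$. We use the following facts from \cite{Bra}, \cite{FK}, \cite[Proposition~6.3]{OSS}, and \cite[Theorem~1.3, Section~3, Appendix~A]{FH}.
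\begin{enumerate}
\item[(U1)] $\Omega_c$ is a homogeneous quasimorphism, so it is invariant under conjugation and additive on commuting braids. It is continuous in $c$. For fixed $\delta\in B_n$ and all $\beta$ such that $\widehat{\beta\delta}$ is a knot, $\Omega_c(\beta)$ is within a constant of $\frac c2\Upsilon_{\widehat{\beta\delta}}(2/c)+\frac12\wr(\beta)$.
\item[(U2)] $\Omega_c$ vanishes on disjoint unions of braids with at most $c$ strands each.
\item[(U3)] $\widetilde\Upsilon_{\Delta^2}=\Upsilon_{T_{n,n+1}}$, and $\Omega_c(\Delta^2)=n-c$ for $n/2\leq c\leq n$.
\item[(U4)] $\Omega_c=(n-c)\omega$ for $n\geq3$ and $n-1\leq c\leq n$.
\end{enumerate}
The next lemma is a relative version of the argument for \cite[Theorem~3]{Fel}.

\begin{lemma}\label{lem:lip}
For $\alpha,\beta\in B_n$ and $c\geq2$, we have $\Omega_c(\alpha\beta)\leq\Omega_c(\alpha)+e_+(\beta)$. In particular, $\Omega_c(\beta)\leq e_+(\beta)$.
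\end{lemma}
\begin{proof}
Let $\beta'$ be a conjugate of $\beta$, and let $\eta\in B_n$. Then $n$ bands turn $\widehat\eta\sqcup\widehat{\beta'}$ into $\widehat{\eta\beta'}$. Filling $\widehat{\beta'}$ with an optimal surface gives a cobordism from $\widehat\eta$ to $\widehat{\eta\beta'}$ of Euler characteristic $\chi_4(\widehat\beta)-n$. All its components meet the outgoing end.

The braid $(\alpha\beta)^m$ is $\alpha^m$ times $m$ conjugates of $\beta$. Stack $m$ such cobordisms and add fewer than $n$ bands at each end to obtain knots. The result is connected and has genus at most $\frac m2(n-\chi_4(\widehat\beta))+n$. Along a cobordism of genus $g$, $\Upsilon(t)$ changes by at most $tg$~\cite[Theorem~1.11]{OSS}. Dividing by $m$ and passing to the limit gives $\widetilde\Upsilon_{\alpha\beta}(t)-\widetilde\Upsilon_\alpha(t)\leq\frac t2(n-\chi_4(\widehat\beta))$, as claimed.
\end{proof}

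\subsection*{The outer piece of a braid}
Cut the punctured disc along the canonical reduction system of $\beta$. The \emph{outer piece} is the component that contains the boundary. We call its punctures and its inner boundary circles \emph{tubes}; each tube holds a positive number of strands. Collapse each tube to a marked point and the outer boundary to a point $\infty$. Then $\beta$ induces a homeomorphism $\phi$ of a marked sphere, of one of two types; see \cite{Mal,HKM,IK}.

In the \emph{periodic} case, $\phi$ is a rotation by the angle $2\pi\omega(\beta)$. In the \emph{pseudo-Anosov} case, $\phi$ has some number $k\geq1$ of prongs at $\infty$, and $\beta$ advances them by $k\omega(\beta)\in\Z$ steps.

In the latter case, let $V$ be the set of marked and singular points other than $\infty$. Let $k_v$ be the number of prongs at $v\in V$, and $n_v$ the number of strands there. If $n_v=0$, then $k_v\geq3$. The Euler--Poincar\'e formula~\cite{FLP} gives
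\begin{equation}\label{eq:EP}
\sum_{v\in V}(2-k_v)=k+2.
\end{equation}
So there are at least $k+2$ tubes. In particular $k\leq n-2$, and $n_v<n-k$ for all $v$.

\section{Upsilon in terms of linking numbers}\label{sec:floer}

Let $(f_s)_{s\in[0,1]}$ be a compactly supported smooth isotopy of $\C$ with $f_0=\mathrm{id}$. For $x\neq y$, let $\lk(x,y)$ be the change of $\frac1{2\pi}\arg(f_s(x)-f_s(y))$ along the isotopy. For a non-zero tangent vector $\xi$ at $x$, let $\rot(\xi)$ be the change of $\frac1{2\pi}\arg df_s(\xi)$. Its values on two vectors at $x$ differ by less than $1/2$. We write $\rot(x)$ when the choice of vector does not matter.

Fix a set $Q=\{z_1,\dots,z_\ell\}$ in the closed unit disc, partitioned into non-empty sets $P$ and $Z$. Assume that the isotopy is supported in $\{|z|\leq2\}$ and that $f=f_1$ is the identity near $Q$. The trajectories of $S\subset Q$ form a pure braid $f_S$, with counterclockwise crossings counted as positive. Thus $\wr(f_S)$ is twice the sum of $\lk(y,y')$ over the pairs $\{y,y'\}\subset S$. For a tuple $\x=(x_1,\dots,x_\ell)$ of distinct points of $\C\setminus Q$, set
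\[I(\x)=\sum_i\rot(x_i)+\sum_{i<i'}\lk(x_i,x_{i'}),\qquad L_S(\x)=\sum_i\sum_{y\in S}\lk(x_i,y).\]

\begin{prop}\label{prop:minmax}
There are a finite set $\mathcal G$ of such tuples and a differential on the $\F_2$-vector space with basis $\mathcal G$ such that, for both $S=P$ and $S=Z$ and all $c\geq2$,
\[\Omega_c(f_S)=\max_{\zeta}\ \min_{\x\in\zeta}\big(L_S(\x)-cI(\x)\big)+O(1).\]
Here $\zeta$ runs over the cycles that are not boundaries, and $\x$ over the terms of $\zeta$. The error is bounded in terms of $Q$ and $c$, independently of the isotopy.
\end{prop}

The point is that the same complex serves for $P$ and for $Z$.

\begin{proof}
\emph{The diagram.} Join each $z_i$ to a point $w_i$ with $|w_i|>2$ by disjoint arcs, each crossing the circle $|z|=2$ once. Let $A_i$ be thin disc neighbourhoods of these arcs. Fix a diffeomorphism $\delta$, supported in $\{|z|\leq2\}$, that permutes each of $P$ and $Z$ in a single cycle. Let $E_i$ be the disc $\delta(A_i)$, perturbed near $w_i$ so that both $A_i\setminus E_i$ and $E_i\setminus A_i$ have interior points there.

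On $\C\cup\{\infty\}$ consider the Heegaard diagram with the two families of curves $\partial A_i$ and $f(\partial E_i)$. We make them transverse by a $C^1$-small perturbation of the $\partial A_i$. Each generator is of the form $f(\x)$ with $x_i\in\partial E_i$, and $\mathcal G$ is the set of these tuples $\x$.

For $S\in\{\emptyset,P,Z\}$, let $R_S=S\cup\{w_i\mid z_i\notin S\}$. Each $A_i$ and each $f(E_i)$ contains exactly one point of $R_S$. The diagram is admissible for the basepoints $R_S\cup\{\infty\}$, because a non-zero periodic domain takes both signs near the $w_i$. Let $M_S$ be the Maslov grading for these basepoints, normalized so that $\widehat{HF}$ has top degree $0$. We take the differential that counts all holomorphic discs of index one, whichever basepoints they cover. It does not depend on $S$.

\emph{Upsilon.} Let $S\in\{P,Z\}$. Use $R_\emptyset\cup\{\infty\}$ as $w$-basepoints and $R_S\cup\{\infty\}$ as $z$-basepoints; a point in both sets stands for two basepoints in one region. This is a bridge diagram for the split union of an unlink and a knot $K_S$. Up to mirroring, $K_S$ is the closure of the product of $f_S$ and a fixed braid given by $\delta$.

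Form the link Floer complex over $\F_2[U,V]$, with $U$ for all $w$-basepoints and $V$ for all $z$-basepoints. Each extra pair of basepoints, on the knot or on a split unknot, replaces its homotopy type by a sum of two copies with bounded grading shifts~\cite{OS,Zem1}. So it is homotopy equivalent to a sum of $2^\ell$ boundedly shifted copies of the complex of $K_S$. Our complex is its specialization at $U=V=1$.

Put $\mathrm{gr}_t=(1-\frac t2)M_\emptyset+\frac t2M_S$. By definition, $\Upsilon(t)$ is the top degree of a non-torsion class in the $t$-modified complex~\cite{OSS}. A cycle $\zeta$ of our complex gives a homogeneous cycle there of degree $\min_{\x\in\zeta}\mathrm{gr}_t(\x)$. This cycle is non-torsion exactly if $\zeta$ is not a boundary. Hence
\begin{equation}\label{eq:upsminmax}
\Upsilon_{K_S}(t)=\max_\zeta\min_{\x\in\zeta}\mathrm{gr}_t(\x)+O(1).
\end{equation}

\emph{The gradings.} We claim that, for $S\in\{\emptyset,P,Z\}$ and a suitable order of the two families of curves,
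\begin{equation}\label{eq:maslov}
M_S(\x)=-2I(\x)+2L_S(\x)-\wr(f_S)+O(1).
\end{equation}
We compute Maslov indices through phase functions, as in \cite{Sei,Man}. On $\mathrm{Sym}^\ell(\C)\cong\C^\ell$ consider the meromorphic volume form
\[\frac{\prod_{i<i'}(x_i-x_{i'})}{\prod_i\prod_{y\in R_S}(x_i-y)}\,dx_1\wedge\dots\wedge dx_\ell .\]
It has no zeros, and it has simple poles along the basepoint divisors. Evaluate it on the oriented tangent frames of the tori $\prod\partial A_i$, $\prod\partial E_i$, and $\prod f(\partial E_i)$. Its phase, measured in full turns, lifts to real functions $\vartheta_A$, $\vartheta_E$, and $\vartheta_{fE}$ on these tori. Indeed, each circle has turning number one and encloses exactly one point of $R_S$ and no other circle of its family.

For a Whitney disc in $\mathrm{Sym}^\ell(\C)$, the Maslov index minus twice the total multiplicity at $R_S$ is twice the change of phase along the boundary, up to bounded corner terms. So, with one of the two orders of the families, $M_S=-2(\vartheta_{fE}-\vartheta_A)+\kappa+O(1)$ for a constant $\kappa$ that depends on $f$. Following the phase along the isotopy, we may take
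\begin{equation}\label{eq:phase}
\vartheta_{fE}(f(\x))=\vartheta_E(\x)+I(\x)-L_{R_S}(\x),
\end{equation}
where $\rot$ is evaluated on the tangents of the $\partial E_i$. The functions $\vartheta_A$ and $\vartheta_E$ are bounded independently of $f$. Also $|\lk(x,w_i)|<1/2$ for all $x$, so $L_{R_S}=L_S+O(1)$. It remains to show that $\kappa=-\wr(f_S)+O(1)$.

Shrink each $\partial A_i$ and each $\partial E_i$ to a tiny circle about the point of $R_S$ that it encloses. This isotopy avoids $R_S$, and \eqref{eq:phase} extends continuously along it. It therefore preserves $\widehat{HF}$ with both the Maslov grading and the grading by phases, so $\kappa$ does not change. At the end, each $x_i$ lies near a point $y_i\in R_S$, where $f$ is the identity. Then $\rot(x_i)=\lk(x_i,y_i)$, and $\lk(x_i,x_{i'})=\lk(x_i,y_{i'})=\lk(y_i,y_{i'})$ for $i\neq i'$. Hence
\[I(\x)-L_{R_S}(\x)=-\sum_{i<i'}\lk(y_i,y_{i'})=-\tfrac12\wr(f_S).\]
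Since $\widehat{HF}$ lies in Maslov degrees $[-\ell,0]$, this gives the value of $\kappa$ and proves \eqref{eq:maslov}.

\emph{Conclusion.} With this order of the curves, $K_S$ is the braid closure and not its mirror. This depends only on conventions, so one example decides it. For a monotone counterclockwise twist that gives $d$ full twists on two strands, $I$ is bounded below as $d\to\infty$. Thus $M_\emptyset$ is bounded above, which fails for negative $(2,2d\pm1)$ torus knots.

Finally, for $t=2/c$, \eqref{eq:maslov} gives $\frac c2\mathrm{gr}_t+\frac12\wr(f_S)=L_S-cI+O(1)$. The proposition follows from \eqref{eq:upsminmax} and (U1).
\end{proof}

\section{The proof of Theorem~\ref{thm:ups}}\label{sec:ups}

\subsection*{A smooth model for the pseudo-Anosov map}
Let $\phi$ be a pseudo-Anosov outer piece that fixes every point of $V\cup\{\infty\}$ and every prong at these points. Its flat structure is given by a quadratic differential
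\[q=\mathrm{const}\cdot\prod_{v\in V}(z-v)^{k_v-2}dz^2\]
on $\C\cup\{\infty\}$. We smooth $\phi$ by the slow-down construction of Katok and Gerber--Katok~\cite{Kat,GK}.

\begin{lemma}\label{lem:flat}
After rescaling $z$, the map $\phi$ is isotopic relative to $V\cup\{\infty\}$ to a diffeomorphism $\psi$ with the following properties. It is supported in the open unit disc and is the identity near $V$. Choose an isotopy from the identity to $\psi$ with such support. Iterate it to reach $\psi^m$, and write $\lk_m$ and $\rot_m$ for the resulting functions. Then $\lk_m$ and $\rot_m$ are $O(|m|)$, and
\begin{equation}\label{eq:flat}
\sum_{v\in V}(2-k_v)\lk_m(x,v)-2\rot_m(x)=O(1),
\end{equation}
uniformly in $m\in\Z$ and $x\in\C\setminus V$.
\end{lemma}
\begin{proof}
Near a point of $V\cup\{\infty\}$, take flat coordinates $(u,u')$ centred at that point. There $\phi$ is the time-$\log\lambda$ map of $X=u\partial_u-u'\partial_{u'}$, where $\lambda$ is the dilatation. Replace $X$ by $\varrho(u^2+u'^2)X$, where $\varrho$ is smooth and non-decreasing, vanishes near $0$, and equals $1$ outside a small interval. This defines $\psi$, which is the identity near $V\cup\{\infty\}$. Rescale $z$ so that $\psi$ is supported in the open unit disc.

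A tangent vector $\xi=(a,b)$ has $\mathrm{Re}\,q(\xi)=a^2-b^2$. Under the linearized flow of $\varrho X$, the derivative of this quantity is
\[2\varrho\,(a^2+b^2)+4\varrho'\,(ua+u'b)^2\geq0.\]
Thus $d\psi$ does not decrease $\mathrm{Re}\,q$.

Let $m>0$, let $(\psi_s)$ be the isotopy to $\psi^m$, and put $q_s=\mathrm{const}\cdot\prod(z-\psi_s(v))^{k_v-2}dz^2$. Let $\xi$ be a horizontal vector at $x$. The change of $\frac1{2\pi}\arg q_s(d\psi_s\xi)$ along the isotopy is
\[2\rot_m(\xi)+\sum_v(k_v-2)\lk_m(x,v).\]
Since $q(\xi)>0$ and $\mathrm{Re}\,q(d\psi^m\xi)>0$, this number lies in $\Z+(-\frac14,\frac14)$. It is a continuous function of $x\in\C\setminus V$ and vanishes for $|x|\geq1$. So it is bounded by $\frac14$, which proves \eqref{eq:flat}. For $m<0$, use vertical vectors.

The linear bounds hold because $\lk_{\pm1}$ and $\rot_{\pm1}$ are bounded, as for any compactly supported smooth isotopy.
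\end{proof}

\subsection*{Comparing strands with zeros}

\begin{prop}\label{prop:pA}
Suppose that the outer piece of $\beta\in B_n$ is pseudo-Anosov with $k\geq2$ prongs at $\infty$. Then $\Omega_c(\beta)=(n-c)\omega(\beta)$ for $\max\{n-k,n/2\}\leq c\leq n$.
\end{prop}
\begin{proof}
Note that $n\geq4$. Pass to a power of $\beta$ to which Lemma~\ref{lem:flat} applies. Choose small disjoint round discs $D_v$ about the points $v\in V$ on which $\psi$ is the identity. Let $P$ consist of $n_v$ points in each $D_v$, and let $\psi_P$ be the braid traced out by $P$. Up to conjugation, $\beta=\Delta^{2h}\psi_P\beta'$, where $h\in\Z$ and $\beta'$ is supported in the discs $D_v$. The three factors commute, and $\Omega_c(\beta')=0$ by (U2).

We will show that $\Omega_c(\psi_P)=0$. Then $\Omega_c(\beta)=(n-c)h$ by (U3), and the case $c=n-1$ gives $h=\omega(\beta)$ by (U4). By continuity we may assume that $c$ is rational and $\max\{n-k,n/2\}<c<n$.

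\emph{The second braid.} Set $\nu=\max\{c-2,n-4\}$, so that
\begin{equation}\label{eq:nu}
n-k-2<c-2\leq\nu\leq2(c-2)\quad\text{and}\quad 2<n-\nu\leq4.
\end{equation}
Choose a positive integer $N$ with $Nc\in\Z$ and $N(c-2)\geq2$. Put $N(n_v+k_v-2)\geq0$ new points in each $D_v$. By \eqref{eq:EP}, these are $N(n-k-2)$ points in total. Add points on the unit circle to obtain a set $Z$ with $N\nu$ elements. The braid $\psi_Z$ is the disjoint union of a braid with $N(n-k-2)$ strands and a trivial braid. So $\Omega_{N(c-2)}(\psi_Z)=0$ by (U2).

Let $m\neq0$ and $d>0$ be integers. Choose a smooth non-increasing function of $|z|$, denoted $j(z)$, that equals $d$ for $|z|\leq3/2$ and $0$ for $|z|\geq2$. Let $f_s$ be the isotopy to $\psi^m$, composed with the twist $z\mapsto e^{2\pi\sqrt{-1}\,s\,j(z)}z$. By (U3) and \eqref{eq:nu},
\begin{equation}\label{eq:values}
\Omega_c(f_P)=m\,\Omega_c(\psi_P)+(n-c)d,\qquad\Omega_{N(c-2)}(f_Z)=N(\nu-c+2)d.
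\end{equation}

\emph{Linking numbers.} From now on, implied constants are independent of $m$, $d$, and the points involved. If $|x|,|y|\leq1$, then $\lk(x,y)=d+\lk_m(x,y)$ and $\rot(x)=d+\rot_m(x)$. If $|x|>1$ and $|y|\leq|x|$, then $|f_s(y)|\leq|f_s(x)|$ throughout, and so
\begin{equation}\label{eq:collar}
\lk(x,y)=j(x)+O(1),\qquad\rot(x)=j(x)+O(1).
\end{equation}

For $y$ on the unit circle and $|x|\leq1$, we have $|\lk_m(x,y)|\leq\frac12$. For $y\in D_v$, we have $|\lk_m(x,y)-\lk_m(x,v)|\leq1$. To see this, move $y$ to $v$ along the segment between them, which $\psi^m$ fixes pointwise. If $x$ is not on the segment, then the directions from $y$ to $x$ and to $\psi^m(x)$ each turn by less than $\pi$. The remaining $x$ are covered by continuity.

Since $n_v-(n_v+k_v-2)=2-k_v$, these estimates and \eqref{eq:flat} show that for all $x\notin P\cup Z$,
\begin{equation}\label{eq:relation}
\sum_{y\in P}\lk(x,y)-\frac1N\sum_{y\in Z}\lk(x,y)-2\rot(x)=(n-\nu-2)\,j(x)+O(1).
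\end{equation}

\emph{The comparison.} Apply Proposition~\ref{prop:minmax} with $Q=P\cup Z$, and take a cycle that realizes the maximum for $P$ and $c$. Now apply the proposition to $Z$ and $N(c-2)$. By \eqref{eq:values}, some term $\x$ of this cycle satisfies both
\begin{align}
L_P(\x)-cI(\x)&\geq m\,\Omega_c(\psi_P)+(n-c)d-O(1),\label{eq:lower}\\
\tfrac1NL_Z(\x)-(c-2)I(\x)&\leq(\nu-c+2)d+O(1).\label{eq:upper}
\end{align}
Order the coordinates by increasing modulus and put $j_i=j(x_i)$, so that $d\geq j_1\geq j_2\geq\dots\geq0$. We claim that if $d=C|m|$ for a sufficiently large fixed integer $C$, then
\begin{equation}\label{eq:goal}
L_P(\x)-cI(\x)\leq(n-c)d+O(1).
\end{equation}

Suppose first that $|x_2|\leq1$, so that $j_1=j_2=d$. We have $L_P=n\sum_ij_i+O(|m|)$ and $I=\sum_ii\,j_i+O(|m|)$. Since $c>n/2$,
\[L_P-cI=\sum_i(n-ci)j_i+O(|m|)\leq(n-c)d-(2c-n)d+O(|m|).\]
This gives \eqref{eq:goal} for large $C$.

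Suppose now that $|x_2|>1$. Then \eqref{eq:collar} gives $\lk(x_i,x_{i'})=j_{i'}+O(1)$ for all $i<i'$. Summing \eqref{eq:relation} over the $x_i$ and using \eqref{eq:nu}, we find
\[L_P-\tfrac1NL_Z-2I=\sum_i(n-\nu-2i)j_i+O(1)\leq(n-\nu-2)d+O(1).\]
Adding \eqref{eq:upper} gives \eqref{eq:goal}.

By \eqref{eq:lower} and \eqref{eq:goal}, $m\,\Omega_c(\psi_P)$ is bounded above as $m$ ranges over the non-zero integers. Hence $\Omega_c(\psi_P)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ups} and Corollary~\ref{cor:den}]
For $k=1$ the theorem is (U4), so let $k\geq2$. If the outer piece is pseudo-Anosov, then its number of prongs at $\infty$ is a multiple of $k$, and Proposition~\ref{prop:pA} applies.

Otherwise the outer piece is a rotation of order $k$. At most one tube is central, and it holds at most $n-k$ strands. Every other tube lies in an orbit of length $k$ and holds at most $n/2$ strands. The braid $\beta^k\Delta^{-2k\omega(\beta)}$ is supported in the tubes, so the theorem follows from (U2) and (U3).

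For the corollary, apply Lemma~\ref{lem:lip} with $c=\max\{n-k,n/2\}$ to $\beta$ and $\beta^{-1}$, and use $e_\pm\leq e_++e_-=n-\chi_4$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection*{Gaining one prong}

\begin{prop}\label{prop:prong}
Suppose that the outer piece of $\beta\in B_n$ is pseudo-Anosov with $k\geq1$ prongs at $\infty$, and write $\omega(\beta)=p/k$. Then
\[e_+(\beta)\geq(p+1)\min\Big\{1,\frac n{2k}\Big\}.\]
\end{prop}
\begin{proof}
We use the Nielsen--Thurston action of $B_n$ on $\R$. This line is the boundary of the universal cover of the hyperbolic punctured disc, with one lift $\widetilde\partial$ of the boundary circle removed. The action is by increasing homeomorphisms, $\Delta^2$ acts as $x\mapsto x+1$, and $\omega$ is the translation number~\cite{Mal}.

A lift of an essential simple closed curve $\gamma$ cuts off an open interval $J\subset\R$. Suppose that no other lift separates it from $\widetilde\partial$, and let $\tau$ be the positive Dehn twist about $\gamma$. Then, as $M\to\infty$, the maps $\tau^M$ converge on $J$, locally uniformly, to the right endpoint of $J$.

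\emph{Choice of a curve.} Give the outer piece, with $\infty$ and the marked points removed, its flat structure. In its universal cover, the end corresponding to $\widetilde\partial$ is an infinite cone. Let $\theta\in\R$ be the angle coordinate of this cone, so that $\Delta^2$ acts by $\theta\mapsto\theta+k\pi$. The lift $\widetilde\phi$ of $\phi$ determined by $\beta$ acts by $\theta\mapsto A(\theta)+p\pi$. Here $A$ is induced by $\mathrm{diag}(\lambda,\lambda^{-1})$ and fixes the multiples of $\pi/2$. Choose $\theta_*$ with $A(\theta_*)>\theta_*$ such that no saddle connection has direction $\theta_*$. Then every infinite half-leaf in this direction is dense.

By Masur's theorem~\cite{Mas}, applied in a branched cover, the directions of closed regular flat trajectories are dense. Take such trajectories with directions tending to $\theta_*$. Any Hausdorff limit of them contains an infinite half-leaf in direction $\theta_*$, and so is the whole sphere. Thus there is a closed trajectory $\gamma$, with direction $\theta_0$ close to $\theta_*$, that is as dense as we please.

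The curve $\gamma$ is simple. By the Euler--Poincar\'e formula, $\sum(2-k_v)=k$, where the sum is over the points of $V$ on the same side of $\gamma$ as $\infty$. So $\gamma$ encloses at most $n-k$ strands. For $c=\max\{n-k,n/2\}\geq2$, (U2) gives $\Omega_c(\tau)=0$.

\emph{Dynamics on the line.} For $i\in\Z$, let $\gamma_i$ be the lift of $\gamma$ that passes closest to the cone point within the half-plane $\theta_0+i\pi<\theta<\theta_0+(i+1)\pi$. No other lift separates $\gamma_i$ from $\widetilde\partial$. All cone angles in the cover are at least $2\pi$. By Gauss--Bonnet, the $\gamma_i$ are therefore distinct, and two distinct straight lines in the cover meet at most once. In particular, lifts of closed trajectories that cross have linked endpoints. The $\gamma_i$ cut off disjoint intervals $\dots<J_0<J_1<\cdots$ with $J_{i+k}=J_i+1$. Let $b_i$ be the right endpoint of $J_i$.

Let $r\in\{1,2\}$. The line $\widetilde\phi^r(\gamma_i)$ passes close to the cone point, in the half-plane that starts at the angle $A^r(\theta_0)+(i+rp)\pi$. We have $0<A^r(\theta_0)-\theta_0<\pi/2$, and this difference stays bounded away from $0$ as $\gamma$ gets denser. So for $\gamma$ dense enough, the line crosses both $\gamma_{i+rp}$ and $\gamma_{i+rp+1}$. Hence $\beta^r(b_i)\in J_{i+rp+1}$.

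Choose small closed intervals $W_i$ about $b_i$, with $W_{i+k}=W_i+1$, such that $\beta^r(W_i)\subset J_{i+rp+1}$. For large $M$ we obtain
\[\tau^M\beta^r(W_i)\subset W_{i+rp+1}\quad\text{for all $i\in\Z$ and $r\in\{1,2\}$.}\]

\emph{The estimate.} Let $m\geq2$ be a multiple of $k$, and put $\eta=(\tau^M\beta)^{m-2}\tau^M\beta^2$. Then $\eta$ maps $W_i$ into $W_{i+m(p+1)-1}$. So $\omega(\eta)=(m(p+1)-1)/k$, and this fraction is in lowest terms. On the other hand, $\eta$ is a power of $\tau$ times $m$ conjugates of $\beta$. Theorem~\ref{thm:ups} and Lemma~\ref{lem:lip} give
\[\min\Big\{k,\frac n2\Big\}\cdot\frac{m(p+1)-1}k=\Omega_c(\eta)\leq m\,e_+(\beta).\]
Divide by $m$ and let $m\to\infty$.
\end{proof}

\subsection*{One strand winding around all the others}
We need the following case of Zemke's inequality~\cite[Theorem~1.1]{Zem2}. Let a knot $K$ bound a connected smooth surface $\Sigma$ in a punctured $\#^d\overline{\C P}{}^2$, in the homology class $(n,\dots,n)$. Then for $t\in[0,1]$,
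\begin{equation}\label{eq:zemke}
\Upsilon_K(t)\geq d\,\Upsilon_{T_{n,n+1}}(t)-t\,g(\Sigma).
\end{equation}

\begin{lemma}\label{lem:onestrand}
If $n\geq3$, $d\geq1$, and $\beta=\Delta^{2d}\alpha$ with $\alpha\in B_{n-1}$, then $e_+(\beta)\geq d+1$.
\end{lemma}
\begin{proof}
Let $F\subset B^4$ be an optimal surface for the closure of $\beta^{-1}$, so that $\chi(F)=\chi_4(\widehat\beta)$. The first strand closes to an unknot $O$ whose linking number with the rest of the link is $-d(n-1)\neq0$. So the component of $F$ containing $O$ has a second boundary component.

Attach $(-1)$-framed $2$-handles along $d$ parallel copies of the braid axis. Then $F$ becomes a surface of class $(n,\dots,n)$ in a punctured $\#^d\overline{\C P}{}^2$. Its boundary is the closure of $\alpha^{-1}$, in which $O$ is split. Cap off $O$ with a disc; this creates no closed component.

Let $\sigma=(a_2\cdots a_{n-1})^{(n-1)r+1}$, with $r$ so large that $\alpha\sigma$ is a positive braid. Adding $\wr(\alpha\sigma)$ bands gives a connected surface $\Sigma$ that bounds $K=T_{n-1,(n-1)r+1}$. We have
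\[2g(\Sigma)=\wr(\beta)-dn(n-1)+\wr(\sigma)-\chi_4(\widehat\beta),\qquad 2g(K)=\wr(\sigma)-n+2.\]
At $t=\frac2{n-1}$, we have $\Upsilon_K(t)=-t\,g(K)$ and $\Upsilon_{T_{n,n+1}}(t)=t\big(1-\frac{n(n-1)}2\big)$; see \cite{OSS,FK}. With these values, \eqref{eq:zemke} becomes $\wr(\beta)-\chi_4(\widehat\beta)+n-2\geq2d$.
\end{proof}

\subsection*{Conclusion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $e_-(\beta)=e_+(\beta^{-1})$, we may assume that $\omega=\omega(\beta)>0$. Write $e=e_+(\beta)$. We must show that $e\geq\omega+1$. The unsigned inequalities then follow from $e\leq n-\chi_4(\widehat\beta)$. Note that $e\geq\omega+1$ holds if both $e\geq2\omega$ and $e\geq2$.

\emph{Pseudo-Anosov outer piece.} Let $k$ be the number of prongs at $\infty$ and $p=k\omega\geq1$. If $k\leq n/2$, then Proposition~\ref{prop:prong} gives $e\geq p+1\geq\omega+1$. If $k>n/2$, then $n\geq5$, because $k\leq n-2$. The proposition gives $e\geq\frac n2\omega\geq2\omega$ and $e\geq n/k>1$. As $e$ is an integer, $e\geq2$.

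\emph{Periodic outer piece.} If every tube holds a single strand, then $\beta$ is periodic. In that case $\wr(\beta)=n(n-1)\omega$ and $\omega\geq1/n$, so $e=e_-(\beta)+\wr(\beta)\geq\omega+1$. Assume now that some tube holds at least two strands, and write $\omega=p/k$ in lowest terms.

Suppose that $k=1$. Then $\beta\Delta^{-2\omega}$ is supported in the tubes. If one tube holds $n-1$ strands, then Lemma~\ref{lem:onestrand} applies to a conjugate of $\beta$. Otherwise $n\geq4$, and (U2), (U3), and Lemma~\ref{lem:lip} give $e\geq\Omega_{n-2}(\beta)=2\omega\geq\omega+1$.

Suppose that $k\geq2$. Then $n\geq4$ and $k<n$. Corollary~\ref{cor:den} gives $e\geq\min\{k,n/2\}\,p/k\geq2\omega$. If $p\geq2$, it also gives $e>1$. It remains to show $e\geq2$ when $p=1$.

Group the non-central tubes into $k$ discs that the rotation permutes cyclically, each holding $m\geq1$ strands. Then $\beta$ is conjugate to a satellite braid. Its companion is $a_1\cdots a_{k-1}\in B_k$ if there is no central tube, and $a_1^2a_2\cdots a_k\in B_{k+1}$ if there is one. Destabilize the companion $k-1$ times. Each step removes $m$ strands and $m^2$ positive crossings, and it inserts a full twist on $m$ strands. So it preserves the closure and lowers both the number of strands and the writhe by $m$. We arrive at a braid $\beta'$ with
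\[e=e_+(\beta')+(k-1)m.\]
This is at least $2$ unless $k=2$ and $m=1$. In that case there is a central tube, and $\beta'$ has $n-1\geq3$ strands and companion $a_1^2$. Thus $\omega(\beta')=1$, and $e_+(\beta')\geq1$ by (U4) and Lemma~\ref{lem:lip}.
\end{proof}

\section{The proofs of Proposition~\ref{prop:sharp} and Theorem~\ref{thm:char}}\label{sec:rest}

Let $T$ be the full twist of $B_{n-1}\subset B_n$, and put $J=a_2\cdots a_{n-1}a_{n-1}\cdots a_2\in B_{n-1}$. Both proofs rest on the standard identity
\begin{equation}\label{eq:twist}
a_1Ja_1=\Delta^2T^{-1}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $l=2g+n-1$. Choose $v_1,\dots,v_l\in B_{n-1}$ such that the braids $v_ia_1v_i^{-1}$ induce the transpositions $(1\,2),(1\,3),\dots,(1\,n)$, followed by $2g$ copies of $(1\,2)$. Set
\[\beta=\prod_{i=1}^lT^{iM}v_ia_1v_i^{-1}T^{-iM}=u_0a_1u_1a_1\cdots u_{l-1}a_1u_l,\]
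where all $u_i$ lie in $B_{n-1}$ and $u_i=v_i^{-1}v_{i+1}T^M$ for $0<i<l$. The closure is a knot. As $\beta$ is quasipositive of writhe $l$, this knot has slice genus $g$~\cite{Rud}.

For large $M$, each $u_i$ with $0<i<l$ is given by a positive word that begins with $a_2J$ and ends with a further letter $a_2$. Deleting a positive letter multiplies a braid by a conjugate of $a_1^{-1}$, which has $e_+=0$. By (U4) and Lemma~\ref{lem:lip}, this does not increase $\omega$.

Delete letters so that each of these $u_i$ becomes $a_2Ja_2$. Replace $a_2a_1a_2$ by $a_1a_2a_1$ at each of the $l-2$ inner letters $a_1$, and delete the letters $a_2$ outside the copies of $J$, $u_0$, and $u_l$. What remains is $u_0(a_1Ja_1)^{l-1}u_l$, which lies in $\Delta^{2(l-1)}B_{n-1}$ by \eqref{eq:twist}. Hence $\omega(\beta)\geq l-1=2g+n-2$, and Theorem~\ref{thm:main} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
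As in the proof of \cite[Theorem~1]{Fel}, it suffices to show that $\omega(\beta)>0$ implies $f(\beta)\geq0$. Indeed, applying this implication to all braids $\beta^m\Delta^{2h}$ with $m,h\in\Z$ gives $f=\omega$.

If $\omega(\beta)>0$, then $\beta$ has a word with some number $l$ of letters $a_1$ and no letter $a_1^{-1}$; see \cite[Remark~9]{Fel}. By \eqref{eq:twist}, we can replace each $a_1$ by $\Delta^2T^{-1}a_1^{-1}J^{-1}$. This gives $\beta=\Delta^{2l}\eta u$, where $u\in B_{n-1}$ and $\eta$ is a product of $l$ conjugates of $a_1^{-1}$.

Choose a word $\epsilon$ of length at most $n-1$ such that $\eta\epsilon$ closes to a knot. This knot bounds a surface made of $n$ discs and at most $l+n-1$ bands, so $2g_4(\widehat{\eta\epsilon})\leq l$. Thus $f(\eta\epsilon)\geq-l-C$. Since $f(\Delta^{2l})=l$ and $f(u)=0$, we get $f(\beta)\geq-C'$ for a constant $C'$ that does not depend on $\beta$. Applying this to the positive powers of $\beta$ gives $f(\beta)\geq0$.
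\end{proof}

\end{document}
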